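# Compactness and height of aggregation trees with arbitrary lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glue segments of lengths $a_1,a_2,\dots$ one after another, each at a uniform point of the tree built so far. We give a necessary and sufficient condition on an arbitrary sequence $(a_n)$ for the resulting tree to be compact. This solves a problem posed by Curien and Haas and by Amini, Devroye, Griffiths and Olver. We also determine the expected height up to universal constants for every finite or infinite sequence, and give a first-order formula for the height that needs no regular variation. The same method gives a first-order formula for weighted recursive trees.

## 1. Introduction

Let $a_1,a_2,\dots$ be positive numbers and $A_n=a_1+\dots+a_n$. Let $T_1$ be a segment ("stick") of length $a_1$, rooted at one end. Obtain $T_{n+1}$ by gluing one end of a stick of length $a_{n+1}$ at a uniform point of $T_n$. Let $T$ be the completion of $\bigcup T_n$, and let $H$ and $H_n$ be the heights of $T$ and $T_n$. Aldous's construction of the Brownian tree [1] uses a particular random sequence.

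### Previous results

Curien and Haas [5, Open question 1] and Amini, Devroye, Griffiths and Olver [2, Problem 1.10] asked for which sequences $T$ is bounded. The question is repeated in [6]. The best results I know of are the following.

* Curien and Haas [5] proved that $a_n\le n^{-\alpha+o(1)}$ for some $\alpha>0$ is sufficient, and that $\sum a_n^2/A_n<\infty$ is necessary. They also proved that almost sure boundedness and almost sure compactness are equivalent [5, §1.4]. We use this equivalence.
* For non-increasing sequences, $T$ is bounded if and only if $\sum a_n/n<\infty$ [2]. The authors ask whether such a criterion, applied to the decreasing rearrangement, holds in general.
* Haas [6] proved that $H_n\sim a_n\log n/\log\log n$ almost surely if $(a_n)$ is regularly varying with positive index. She also proved that $H_n/\log n\to1.544\ldots$ in probability if $a_n\equiv1$.

Compactness results are also known for glued metric spaces with polynomially decaying sizes [12], for inhomogeneous continuum random trees [3], and for particular Poissonian lengths [7].

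### New results

Let $\Theta$ be the set of positive non-increasing sequences, and write $a(S)=\sum_{i\in S}a_i$. A **ladder** is a finite or infinite sequence of finite nonempty index sets $S_1,S_2,\dots$ such that
$$\max S_k<\min S_{k+1},\qquad a(S_{k+1})\ge A_{\max S_k}.$$
Its **value** is $\sum_k\min_{i\in S_k}a_i$.

**Theorem 1.** *Let $(a_n)$ be any infinite positive sequence. The tree $T$ is almost surely compact if both conditions below hold, and almost surely unbounded otherwise.*

*(i) For some $\theta\in\Theta$,*
$$\sum_n\frac{a_n}{A_n}\min\Big\{\theta_ne^{a_n/\theta_n},\sqrt{A_n}\Big\}<\infty.$$

*(ii) Every ladder has finite value.*

Condition (i) excludes long paths produced by large deviations among common sticks. Condition (ii) excludes long paths made of rare sticks. Neither condition implies the other. The rearranged criterion of [2] is sufficient but not necessary. These claims are proved in Section 6.

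For the quantitative version, put
$$a_*=\sup_i a_i,\qquad R_i=1+\frac{A_i}{a_*},\qquad r_i=\frac{a_i}{a_*+A_i}.$$
Let $\Lambda$ be the supremum of the values of all ladders, so that $\Lambda\ge a_*$. Let
$$\Sigma=\inf_{\theta\in\Theta}\sum_i r_i\min\Big\{\theta_ie^{a_i/\theta_i},\,a_*\sqrt{R_i}\Big\}.$$

**Theorem 2.** *There are universal constants $c,C>0$ such that, for every finite or infinite sequence with $a_*<\infty$,*
$$c(\Sigma+\Lambda)\le\mathbb EH\le C(\Sigma+\Lambda).$$
*If $\Sigma+\Lambda=\infty$, then $H=\infty$ almost surely.*

For the leading constant, put $b_m=\exp(2^m)$ for $m\in\mathbb Z$ and $J_m=\{i:b_m<R_i\le b_{m+1}\}$. With $\sup\emptyset=0$, define
$$\Phi=\inf_{\theta\in\Theta}\sum_i\frac{\theta_i^2\,(e^{a_i/\theta_i}-1)}{a_*+A_i},\qquad M=a_*+\sum_{m\ge0}\sup_{i\in J_m}a_i.$$

**Theorem 3.** *For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for every finite sequence,*
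$$\mathbb E|H-\Phi|\le\varepsilon\Phi+C_\varepsilon M.$$

For $n\ge3$ sticks we have $M\le Ca_*\log\log n$. Write $\Phi_n,M_n$ for the quantities attached to $(a_1,\dots,a_n)$. Then $H_n/\Phi_n\to1$ in $L^1$ whenever $M_n=o(\Phi_n)$. This recovers, in $L^1$, both maximal-height asymptotics of [6]. It also covers every non-increasing sequence for which $T$ is unbounded.

Finally, consider the weighted recursive tree with weights $w_i>0$. Vertex $n+1$ chooses its parent $i\le n$ with probability $w_i/W_n$, where $W_n=w_1+\dots+w_n$. For several regular regimes its height $\mathrm{ht}_n$ is known, often beyond first order [10, 11, 13], and [11] also contains general upper and lower bounds. We obtain a single formula that requires no asymptotics for $W_n$.

**Theorem 4.** *Let $p_i=w_i/W_i$ and suppose that $\sum_{i\ge n}p_i^2\le n^{-1+o(1)}$. Put*
$$\Psi_n=\inf_{\theta\in\Theta}\sum_{i\le n}\theta_i\Big(\frac1{i+1}+p_i(e^{1/\theta_i}-1)\Big).$$
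*Then $\mathbb E|\mathrm{ht}_n-\Psi_n|\le\varepsilon\Psi_n+C_{\varepsilon,w}\log\log n$ for all $\varepsilon>0$ and $n\ge3$.*

Optimising over a monotone parameter $\theta$ is an idea from time-inhomogeneous branching random walks [4, 9]. Sections 3 and 4 make it uniform over all sequences, at the cost of the error $M$. That error can be infinite for a compact tree. Section 5 deals with this by removing the longest sticks of each $J_m$ and showing that ladders control both the removed sticks and the remaining error.

## 2. Framework

It is convenient to separate weights from lengths. Fix weights $w_i>0$ and a random variable $V\in(0,1]$, and put $p_i=w_i/W_i$. Parametrise each stick by $(0,1]$. Let $\mu_n$ be the law of the point at position $V$ on stick $i$, where $i\le n$ is chosen independently with probability $w_i/W_n$. Stick $n+1$ is glued at an independent point of law $\mu_n$.

For a point $x$, let $x(i)\in[0,1]$ be the fraction of stick $i$ used by the path from the root to $x$. Let $[x]_m$ be the projection of $x$ on $T_m$. For lengths $\ell_i\in[0,1]$, put
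$$H(\ell)=\sup_x\sum_i\ell_i\,x(i).$$

We use two cases. In both, $R_0=1$ and $r_i=(R_i-R_{i-1})/R_i$, so that $\sum_{i\le n}r_i\le\log R_n$.

* **Case A (aggregation):** $w_i=a_i\le1$, $V$ is uniform, $R_i=1+A_i$ and $q_i=r_i$.
* **Case W (Theorem 4):** $V=1$, $R_i=1+i$ and $q_i=p_i$.

In both cases $q_i\le p_i$, and for every $\eta>0$ there is $x_\eta$ such that
$$\sum_{i:R_i>x}p_i^2\le x^{-1+\eta}\qquad(x\ge x_\eta).\tag{1}$$
In Case A, $x_\eta$ depends only on $\eta$, because $p_i^2\le1/A_{i-1}-1/A_i$ gives
$$\sum_{i>m}p_i^2\le1/A_m.\tag{2}$$

Define
$$\Phi(\ell)=\inf_{\theta\in\Theta}\sum_i\theta_i\Big(r_i+q_i\big(\mathbb Ee^{\ell_iV/\theta_i}-1\big)\Big),\qquad M(\ell)=1+\sum_{m\ge0}\sup_{i\in J_m}\ell_i.$$
In Case A the $i$th summand is $r_i\theta_i\mathbb Ee^{\ell_iV/\theta_i}$. It increases in $\theta_i$ on $[1,\infty)$, so in that case we may restrict to $\theta_i\le1$. When $a_*=1$, we have $H(a)=H$, $\Phi(a)=\Phi$ and $M(a)=M$.

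The following description of lineages comes from [5, 6]; see [8] for general weights.

**Lemma 5.** *Let $1\le m<n$, and let $X,X'$ be independent points of law $\mu_n$, independent of the gluing. They can be coupled with variables*
$$B_i,B_i'\sim\mathrm{Bernoulli}(p_i),\quad V_i,V_i'\sim V\quad(m<i\le n),\qquad U,U'\sim\mu_m,$$
*independent of each other and of $T_m$, so that:*

* *$X(i)=B_iV_i$ for $m<i\le n$, and $[X]_m=U$;*
* *if $B_iB_i'=0$ for all $m<i\le n$, then also $X'(i)=B_i'V_i'$ and $[X']_m=U'$.*

*Proof.* Expose the sticks from $n$ down to $m+1$. A point of law $\mu_i$ lies on stick $i$ with probability $p_i$, at a position distributed as $V$. If it does, its projection on $T_{i-1}$ is the gluing point of that stick, which is a fresh sample of $\mu_{i-1}$. If it does not, its conditional law is $\mu_{i-1}$. Two independent points therefore stay independent until both lie on the stick being exposed. After that time, complete the primed variables with independent copies. ∎

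In particular, each $i<j$ is an ancestor of stick $j$ independently with probability $p_i$.

We also need a uniform form of Cramér's tilting bound.

**Lemma 6.** *Let $Y$ be compound Poisson with jumps in $[0,u]$. Put $\psi(\lambda)=\log\mathbb Ee^{\lambda Y}$ and $\psi^*(z)=\sup_{\lambda\ge0}(\lambda z-\psi(\lambda))$. Then for $z\ge0$,*
$$\mathbb P\big(Y\ge z-2\sqrt{2uz}\big)\ge\tfrac12e^{-\psi^*(z)}.$$

*Proof.* Put $h=\sqrt{2uz}$. We may assume that $z>2h$ and $\psi\not\equiv0$. Note that $\psi''\le u\psi'$.

If $\mathbb EY\ge z-h$, thin the jumps so that the mean becomes $z-h$. The variance is then at most $h^2/2$, and Chebyshev's inequality gives the claim.

Otherwise choose $\lambda>0$ with $\psi'(\lambda)=z-h$. Under the law with density $e^{\lambda Y-\psi(\lambda)}$, Chebyshev's inequality gives probability at least $1/2$ to $\{z-2h\le Y\le z\}$. The original probability of this event is therefore at least $\frac12e^{\psi(\lambda)-\lambda z}$. ∎

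## 3. The variational lower bound

**Proposition 7.** *Let $0<\varepsilon<1$. In either case, for finitely many sticks,*
$$\mathbb P\big(H(\ell)\ge(1-\varepsilon)\Phi(\ell)-C_\varepsilon M(\ell)\big)\ge1-\varepsilon,$$
*where $C_\varepsilon$ depends only on $\varepsilon$ and $x_{\varepsilon/5}$. In Case A this also holds for infinitely many sticks, provided $M(\ell)<\infty$.*

*Proof.* Put $\eta=\varepsilon/5$. Take $\tau\ge1$ large in terms of $\eta$ and $x_\eta$, and set $\tau_k=\tau(1+\eta)^{k-1}$. Let
$$I_0=\{i:\log R_i\le\tau\},\qquad I_k=\{i:\tau_k<\log R_i\le\tau_{k+1}\}\quad(k\ge1).$$
For $k\ge1$ put
$$u_k=\sup_{i\in I_k}\ell_i,\qquad\psi_k(\lambda)=\sum_{i\in I_k}q_i\big(\mathbb Ee^{\lambda\ell_iV}-1\big).$$
Each $J_m$ meets $O_\eta(1)$ of the sets $I_k$, so $\sum u_k\le C_\eta M(\ell)$.

Let $L\ge1$ be the last index with $u_L>0$. If there is none, then $\Phi(\ell)\le\tau+2e^\tau$ and the claim is trivial. For large $\tau$, the sets $I_0,\dots,I_L$ are nonempty, since $R_i-R_{i-1}\le1$.

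**Step 1: choosing the increments.** Put $d_1=\sum_{I_0\cup I_1}r_i$ and $d_k=\sum_{I_k}r_i$ for $k\ge2$. On $\{\theta_1\ge\dots\ge\theta_L>0\}$ consider
$$F(\theta)=\sum_{k=1}^L\theta_k\big(d_k+\psi_k(1/\theta_k)\big).$$
It tends to infinity as $\theta_1\to\infty$ or $\theta_L\to0$, so it has a minimiser $\theta$. Test $\Phi(\ell)$ with the value $\max(1,\theta_1)$ on $I_0$, the value $\theta_k$ on $I_k$, and arbitrarily small values after $I_L$. This gives
$$\Phi(\ell)\le F(\theta)+\tau+2e^\tau.\tag{3}$$

Let $z_k=\psi_k'(1/\theta_k)$ and
$$s_k=\psi_k^*(z_k)=z_k/\theta_k-\psi_k(1/\theta_k)\ge0.$$
Then $\partial_kF(\theta)=d_k-s_k$. We may increase the first $k$ coordinates by a common amount, and we may rescale all coordinates. Minimality therefore gives
$$\sum_{j\le k}s_j\le\sum_{j\le k}d_j\le(1+\eta)\tau_k,\qquad\sum_k\theta_k(d_k-s_k)=0.\tag{4}$$
The second relation implies $F(\theta)=\sum_kz_k$.

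**Step 2: one block.** Put $Y_k=\sum_{i\in I_k}\ell_iB_iV_i$ and $\alpha=1-4\eta$. By (4),
$$\alpha\sum_{j\le k}s_j\le(1-3\eta)\tau_k.\tag{5}$$
The variable $Y_k$ stochastically dominates the same sum with Bernoulli$(q_i)$ variables. Bernoulli$(q)$ and Poisson$(q)$ are at total variation distance at most $q^2$. By (1), the latter sum is thus within $e^{-(1-\eta)\tau_k}$ of the compound Poisson law with cumulant function $\psi_k$.

Convexity gives $\psi_k^*(\alpha z_k)\le\alpha s_k$, and we have $2\sqrt{2u_kz_k}\le\eta z_k+2u_k/\eta$. Put $y_k^0=(1-5\eta)z_k-2u_k/\eta$. Lemma 6 at $\alpha z_k$, together with (5), gives for large $\tau$
$$\mathbb P(Y_k\ge y_k^0)\ge\tfrac12e^{-\alpha s_k}-e^{-(1-\eta)\tau_k}\ge\tfrac14e^{-\alpha s_k}\ge e^{-\tau_k}.$$

Consider the ratios $\mathbb P(Y_k\ge y-u_k)/\mathbb P(Y_k\ge y)$ at $y=y_k^0-ju_k$, for $0\le j<\lceil1/\eta\rceil$. Their product is at most $e^{\tau_k}$, so one of them is at most $e^{\eta\tau_k}$. Call the corresponding level $y_k$, and put $\pi_k=\mathbb P(Y_k\ge y_k)$. Then
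$$y_k\ge(1-5\eta)z_k-\frac{3u_k}\eta,\qquad\pi_k\ge\tfrac14e^{-\alpha s_k},\qquad\mathbb P(Y_k\ge y_k-u_k)\le e^{\eta\tau_k}\pi_k.\tag{6}$$

**Step 3: second moment.** Let $n_k=\max I_k$ and $Z_0=1$. Put
$$Z_k=\mu_{n_k}\Big\{x:\sum_{i\in I_j}\ell_ix(i)\ge y_j\text{ for all }1\le j\le k\Big\}.$$
Apply Lemma 5 between $n_{k-1}$ and $n_k$. It gives $\mathbb EZ_k=\pi_1\cdots\pi_k$. Splitting according to whether $B_i=B_i'=1$ for some $i\in I_k$, it also gives
$$\mathbb EZ_k^2\le\pi_k^2\,\mathbb EZ_{k-1}^2+\mathbb EZ_{k-1}\sum_{i\in I_k}p_i^2\,\mathbb P(Y_k\ge y_k\mid B_i=1).$$
Each conditional probability is at most $\mathbb P(Y_k\ge y_k-u_k)$. By (1), (5) and (6),
$$\frac{\mathbb EZ_k^2}{(\mathbb EZ_k)^2}-\frac{\mathbb EZ_{k-1}^2}{(\mathbb EZ_{k-1})^2}\le\frac{e^{-(1-2\eta)\tau_k}}{\pi_1\cdots\pi_k}\le4^ke^{-\eta\tau_k}.$$
For large $\tau$ these bounds sum to at most $\eta$. Hence $\mathbb P(Z_L>0)\ge1/(1+\eta)\ge1-\varepsilon$. On this event, (3) and (6) give
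$$H(\ell)\ge\sum_ky_k\ge(1-\varepsilon)\Phi(\ell)-C_\varepsilon M(\ell).$$

**Step 4: infinitely many sticks in Case A.** Let $\Phi^{(n)}$ be the infimum obtained by keeping only the first $n$ summands of $\Phi(\ell)$. It suffices to show that $\Phi^{(n)}\uparrow\Phi(\ell)$, and we may assume that the limit is finite.

Take near-minimisers $\theta^{(n)}\le1$ and a pointwise subsequential limit $\theta$. The $i$th summand extends continuously to $\theta_i=0$, with value $\infty$ if $\ell_i>0$ and value $0$ otherwise. By Fatou's lemma the sum at $\theta$ is at most $\lim\Phi^{(n)}$. Zeros of $\theta$ therefore occur only where $\ell_i=0$. They can be replaced by small positive non-increasing values at arbitrarily small cost. ∎

## 4. The variational upper bound, and Theorems 3 and 4

**Proposition 8.** *In Case A, for any finite or infinite sequence, any $0\le\ell_i\le a_i$ and any $K\ge1$,*
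$$\mathbb EH(\ell)\le(1+2/K)\Phi(\ell)+2K+3.$$

*Proof.* Let $m$ be the first index with $A_m\ge K$, so that $A_m\le K+1$. If there is none, then $H(\ell)\le K$.

Fix $\theta\in\Theta$ with $\theta_1\le1$. Put $\varphi_i=\mathbb Ee^{\ell_iV/\theta_i}$ and
$$f(x)=\sum_{i>m}\frac{\ell_ix(i)}{\theta_i},\qquad F_k=\max_{T_k}f,\qquad G_k=\int_{T_k}e^{f(x)}dx,$$
where stick $i$ has length $a_i$. Then $G_m=A_m$, and for $k>m$,
$$\mathbb E[G_k\mid T_{k-1}]=G_{k-1}\Big(1+\frac{a_k\varphi_k}{A_{k-1}}\Big),\qquad\frac{a_k}{A_{k-1}}\le(1+2/K)r_k.$$

The function $f$ is $1/\theta_k$-Lipschitz on $T_k$. Every ball of radius $\theta_k$ in $T_k$ has length at least $\theta_k$, since $T_k$ is connected and has length at least $1$. Thus $G_k\ge\theta_ke^{F_k-1}$, and Jensen's inequality gives
$$\mathbb EF_k\le1+\log\frac1{\theta_k}+\log(K+1)+(1+2/K)\sum_{m<i\le k}r_i\varphi_i.$$

Fix $n>m$. Put $\delta_k=\theta_k-\theta_{k+1}\ge0$ for $k<n$, and $\delta_n=\theta_n$. For $x\in T_n$, summation by parts gives
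$$\sum_{i>m}\ell_ix(i)=\sum_{k=m+1}^n\delta_kf([x]_k)\le\sum_{k=m+1}^n\delta_kF_k.$$
We have $\sum\delta_k\le1$ and $\sum\delta_k\log(1/\theta_k)\le\int_0^1\log(1/s)\,ds=1$. The first $m$ sticks contribute at most $K+1$. Take expectations, let $n$ increase, and optimise over $\theta$. ∎

**Proof of Theorem 3.** Scale so that $a_*=1$. Proposition 7 gives $\mathbb E(\Phi-H)_+\le2\varepsilon\Phi+C_\varepsilon M$. Insert this and Proposition 8, with $K=1/\varepsilon$, in
$$\mathbb E|H-\Phi|=\mathbb E(H-\Phi)+2\,\mathbb E(\Phi-H)_+.$$
Then rename $\varepsilon$. ∎

**Proof of Theorem 4.** Take Case W with $n$ sticks and $\ell\equiv1$. Then $H(\ell)=\mathrm{ht}_n+1$, $\Phi(\ell)=\Psi_n$ and $M(\ell)\le C\log\log n$. By Proposition 7 and the preceding argument, it suffices to prove, for $\varepsilon<1$, that
$$\mathbb EH(\ell)\le e^\varepsilon\Psi_n+\log\log n+C_\varepsilon.\tag{7}$$

The function $\theta(e^{1/\theta}-1)$ decreases to $1$ as $\theta$ increases. Restricting all $\theta_i$ to $[1/\log n,1/\varepsilon]$ therefore raises the infimum to at most $e^\varepsilon\Psi_n+2$. Fix such a $\theta$, and put $\theta_{n+1}=0$ and $\delta_k=\theta_k-\theta_{k+1}$.

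Let $f(j)$ be the sum of $1/\theta_i$ over the strict ancestors $i$ of $j$, and let $F_k=\max_{j\le k}f(j)$. By Lemma 5 and Jensen's inequality,
$$\mathbb EF_k\le\log\sum_{j\le k}\mathbb Ee^{f(j)}\le1+\sum_{i\le k}\Big(\frac1{i+1}+p_i(e^{1/\theta_i}-1)\Big).$$
For an ancestral line $1=j_1<\dots<j_h\le n$, put $j_{h+1}=n+1$. Then
$$h=\sum_{k\le n}\delta_k\sum_{l:j_l\le k}\frac1{\theta_{j_l}}\le\sum_{k\le n}\delta_kF_k+\sum_{l\le h}\Big(1-\frac{\theta_{j_{l+1}}}{\theta_{j_l}}\Big).$$
The last sum is at most $1+\log(\theta_1/\theta_n)$. Maximising over lines, taking expectations and optimising over $\theta$ proves (7). ∎

## 5. Rare sticks, and Theorems 1 and 2

In this section we are in Case A with $a_*=1$.

For a ladder, write $n_k=\max S_k$. The definition gives
$$A_{n_{k+1}}\ge2A_{n_k}.\tag{8}$$
Let $k_0$ be the first $k$ with $A_{n_k}\ge1$. The sets before $S_{k_0}$, or all the sets if there is no such $k$, have total value less than $1$.

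### Ladders produce long paths

**Lemma 9.** *If a finite ladder has value $v$, then $\mathbb P\big(H\ge(v-4)/6\big)\ge1/7$.*

*Proof.* Assume $v>4$. Among the sets $S_k$ with $k\ge k_0+3$, keep the residue class modulo $3$ of largest value. Relabel these sets $S_1,\dots,S_L$, with maxima $n_1,\dots,n_L$, and let $n_0$ be the former $n_{k_0}$. Their value is at least $(v-4)/3$. By (8),
$$A_{n_0}\ge1,\qquad\rho_k:=\frac{a(S_k)}{2A_{n_{k-1}}}\ge2.$$

Let $\Gamma_0=T_{n_0}$. Let $\Gamma_k$ be the union of the upper halves of those sticks in $S_k$ whose projection on $T_{n_{k-1}}$ lies in $\Gamma_{k-1}$. Let $g_k$ be the length of $\Gamma_k$. If $g_L>0$, then $H\ge(v-4)/6$.

Fix $k$, put $m=n_{k-1}$, and condition on $T_m$. Put $z=g_{k-1}/A_m$. For $j>m$, let $\xi_j$ indicate that stick $j$ projects into $\Gamma_{k-1}$. Let $Q_j$ be the fraction of the length of $T_j$ that projects there. This is the urn martingale of [5]:
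$$Q_m=z,\qquad\mathbb P(\xi_j=1\mid T_{j-1})=Q_{j-1},\qquad Q_j=(1-p_j)Q_{j-1}+p_j\xi_j.$$
Its $j$th increment has second moment at most $p_j^2z$. Hence $\mathbb EQ_j^2\le z^2+z/A_m$ by (2). For $m<j<j'$,
$$\mathbb E[\xi_j\xi_{j'}]=\mathbb E[\xi_jQ_j]\le\mathbb EQ_{j-1}^2+p_jz\le z^2+2z/A_m.$$
Since $g_k=\frac12\sum_{j\in S_k}a_j\xi_j$, we obtain $\mathbb E[g_k\mid T_m]=\rho_kg_{k-1}$ and
$$\operatorname{Var}(g_k\mid T_m)\le\frac14\Big(z\,a(S_k)+\frac{2z\,a(S_k)^2}{A_m}\Big)\le3\rho_k^2g_{k-1}.$$

Removing the conditioning, $\mathbb Eg_k\ge2^k$ and
$$\frac{\mathbb Eg_L^2}{(\mathbb Eg_L)^2}\le1+\sum_{k=1}^L\frac3{\mathbb Eg_{k-1}}\le7.$$
Therefore $\mathbb P(g_L>0)\ge1/7$. ∎

### Long paths of rare sticks produce ladders

Call $E\subseteq\bigcup_{m\ge0}J_m$ **thin** if $\sum_{i\in E\cap J_m}p_i\le b_m^{-1/4}$ for every $m\ge0$.

**Lemma 10.** *If $E$ is thin, then $\mathbb EH(a\mathbf 1_E)\le74\Lambda+C$, with $C$ universal.*

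*Proof.* Put $E_m=E\cap J_m$, and $D_s=\{i:2^{-s-1}<a_i\le2^{-s}\}$ for $s\ge0$. For $j\in D_s$ with $R_j>b_m$, define
$$S(m,j)=\{i\in D_s:\ i\le j,\ R_i>b_m\}.$$
Call such a $j$ *$m$-early* if $s\le m$ and $a(S(m,j))<b_{m-3}=b_m^{1/8}$. This is a deterministic property. The $m$-early sticks have total length at most $(m+1)b_m^{1/8}$.

Call a stick $j$ *bad* if, for some $m\ge0$, one of the following holds:

* $j\in J_m$ and $j$ has at least nine strict ancestors in $E_m$;
* $j$ is $m$-early and has a strict ancestor in $E_m$.

By Lemma 5, these events have probabilities at most $b_m^{-9/4}$ and $b_m^{-1/4}$ respectively. Also $a(J_m)\le b_m^2$. The total length $\Delta$ of all bad sticks thus satisfies
$$\mathbb E\Delta\le\sum_{m\ge0}\big(b_m^{-1/4}+(m+1)b_m^{-1/8}\big)\le C.$$

Consider any finite ancestral line. List its sticks that belong to $E$ and are not bad as $i_1<i_2<\cdots$, with $i_l\in J_{m_l}$. By the first rule, each block occurs at most nine times, so $m_{l+9}\ge m_l+1$.

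By the second rule, for $l\ge2$ the stick $i_l$ is not $m_{l-1}$-early. So either $a_{i_l}\le2^{-m_{l-1}}$, or the set $S_l=S(m_{l-1},i_l)$ satisfies
$$a(S_l)\ge b_{m_{l-1}-3},\qquad\max S_l=i_l,\qquad\min_{i\in S_l}a_i\ge a_{i_l}/2.$$
Sticks of the first kind have total length at most $9\sum_{m\ge0}2^{-m}=18$.

Let $l'\le l-37$ be two indices of the second kind. Then $m_{l-1}\ge m_{l'}+4$. Consequently $\max S_{l'}<\min S_l$ and
$$A_{\max S_{l'}}\le b_{m_{l'}+1}\le b_{m_{l-1}-3}\le a(S_l).$$
The sets $S_l$ in each residue class modulo $37$ therefore form a ladder. Sticks of the second kind have total length at most $2\cdot37\Lambda$.

Adding $i_1$ and the bad sticks, we get $H(a\mathbf 1_E)\le\Delta+19+74\Lambda$. ∎

### Proof of Theorem 2

Scale so that $a_*=1$. Since $H\ge1$ and $\Lambda\ge1$, additive universal constants can be absorbed.

**Upper bound.** Assume that $\sigma:=\Sigma+1$ is finite. Choose $\theta\in\Theta$ for which the sum defining $\Sigma$ is at most $\sigma$. We may take $\theta_1\le1$, because $\theta e^{a_i/\theta}$ increases on $[1,\infty)$. Put
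$$E=\{i:\theta_ie^{a_i/\theta_i}>\sqrt{R_i}\},\qquad I=\{i:R_i\le(2\sigma)^4\}.$$

Testing with $\theta$ gives $\Phi(a\mathbf 1_{E^c})\le\sigma$, since $\theta_i\le1\le\sqrt{R_i}$ on $E$. Testing with $1$ on $I$ and arbitrarily small values afterwards gives $\Phi(a\mathbf 1_I)\le4e\log(2\sigma)$.

Next, $\sum_{i\in E}r_i\sqrt{R_i}\le\sigma$. Outside $I$ we have $R_i>16$ and $p_i\le2r_i$. Hence
$$\sum_{i\in(E\setminus I)\cap J_m}p_i\le\frac{2\sigma}{\sqrt{\max\{b_m,(2\sigma)^4\}}}\le b_m^{-1/4},$$
so $E\setminus I$ is thin. Finally,
$$H\le H(a\mathbf 1_{E^c})+H(a\mathbf 1_I)+H(a\mathbf 1_{E\setminus I}).$$
Proposition 8 and Lemma 10 give $\mathbb EH\le C(\Sigma+\Lambda)$.

**Lower bound.** Lemma 9 gives
$$\Lambda\le4+42\,\mathbb EH.\tag{9}$$
It also gives $\mathbb P(H=\infty)\ge1/7$ if $\Lambda=\infty$. Assume now that $\Lambda<\infty$.

List the sticks of $J_m$ by non-increasing length, which is possible because their total length is finite. Let $E_m$ be the shortest initial part of this list with total length at least $b_{m-2}=b_m^{1/4}$. If there is none, let $E_m=J_m$. Put $E=\bigcup_{m\ge0}E_m$ and $\ell=a\mathbf 1_{E^c}$.

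If $E_m\ne J_m$, then $E_m$ is finite, $a(E_m)\ge b_{m-2}$, and $\sup_{J_m}\ell_i\le\min_{E_m}a_i$. Every $i\in J_{m'}$ with $m'\le m-3$ has $A_i\le b_{m-2}$. So the sets $E_m\ne J_m$ in each residue class modulo $3$ form a ladder, and
$$M(\ell)\le1+3\Lambda.\tag{10}$$

We also have
$$\sum_{i\in E}r_i\sqrt{R_i}\le\sum_{m\ge0}(b_m^{1/4}+1)b_m^{-1/2}\le C.$$
By Jensen's inequality, $2\theta_ie^{a_i/(2\theta_i)}\le2\theta_i\mathbb Ee^{a_iV/\theta_i}$. Testing $\Sigma$ with $2\theta$ therefore gives
$$\Sigma\le2\Phi(\ell)+C.\tag{11}$$

Proposition 7 with $\varepsilon=1/2$, together with (10) and (11), yields
$$\mathbb P(H\ge\Sigma/4-C\Lambda)\ge1/2.$$
With (9), this proves $\Sigma+\Lambda\le C\,\mathbb EH$. We have also shown that $\mathbb P(H=\infty)>0$ whenever $\Sigma+\Lambda=\infty$.

It remains to apply a zero–one law, as in [12]. The gluing points, recorded as pairs (stick, position), are independent. The quantity $\sup_xd(x,T_m)$ depends only on the gluing points of sticks $i>m$, and it differs from $H$ by at most $A_m$. Thus $\{H=\infty\}$ is a tail event, and has probability $0$ or $1$. ∎

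### Proof of Theorem 1

If $(a_n)$ is unbounded, then so is $T$. In that case singletons $\{i_k\}$ with $i_{k+1}>i_k$ and $a_{i_{k+1}}\ge A_{i_k}$ form a ladder of infinite value, so (ii) fails.

Suppose that $(a_n)$ is bounded. Both conditions are invariant under scaling, so take $a_*=1$. The ratio $R_i/A_i$ is bounded above and below, so (i) is equivalent to $\Sigma<\infty$.

Clearly $\Lambda<\infty$ implies (ii). Conversely, suppose that $\Lambda=\infty$. Given a finite ladder with last index $n$, take another finite ladder of value greater than $A_n+2$. Delete its sets that meet $\{1,\dots,n\}$, which have total value at most $A_n$, and delete the next set too. What remains has value greater than $1$ and can be appended to the given ladder. Repeating this produces a ladder of infinite value.

So (i) and (ii) together are equivalent to $\Sigma+\Lambda<\infty$. Theorem 2 and the equivalence of boundedness and compactness [5, §1.4] finish the proof. ∎

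## 6. Consequences and examples

### Rearrangements

**Corollary 11.** *Let $a_n\to0$, and let $(a_n^\downarrow)$ be its non-increasing rearrangement. Then $\mathbb EH\le C\sum_na_n^\downarrow/n$, with $C$ universal.*

*Proof.* Take $a_*=1$ and put $s=\sum a_n^\downarrow/n\ge1$. Test $\Sigma$ with $\theta_i=g(R_i)$, where $g(x)=a^\downarrow_{\lceil x^{1/4}\rceil}$.

Sticks with $a_i\le\theta_i$ contribute at most $e\int_1^\infty g(x)\,dx/x\le Cs$. If $a_i>\theta_i$ and stick $i$ has rank $k$ in the rearrangement, then $R_i>k^4$, so it contributes at most $k^{-2}$. Thus $\Sigma\le Cs$.

In any ladder, (8) gives $|S_{k_0+1+j}|\ge a(S_{k_0+1+j})\ge2^j$. Hence $\Lambda\le2+\sum_{j\ge0}a^\downarrow_{2^j}\le Cs$. ∎

**Example A: (i) does not imply (ii), and the rearranged criterion is not necessary.** Let $t_0=1$, $t_{k+1}=2^{t_k}$ and $\log^*n=\min\{k:n\le t_k\}$. For $\gamma>0$, put
$$a_n=\begin{cases}(\log^*n)^{-\gamma},&n\in\{2,4,8,\dots\},\\ n^{-1/2},&\text{otherwise.}\end{cases}$$
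Then $\sum a_n^\downarrow/n=\infty$ for every $\gamma$, but **$T$ is compact exactly when $\gamma>1$.**

Indeed, $A_n\asymp\sqrt n$, and (i) holds with $\theta_n=n^{-1/2}$. For large $k$, the sets of powers of two in $(t_{k-1},t_k]$ form a ladder with terms $k^{-\gamma}$. So (ii) fails for $\gamma\le1$.

Now take any ladder. By (8), $n_k$ grows at least geometrically. A set $S_k$ containing a non-power of two contributes at most $n_{k-1}^{-1/2}$, and these terms are summable. If $S_k$ contains only powers of two, then $\log_2n_k\ge c\sqrt{n_{k-1}}$. Along such sets, $\log^*n_k$ eventually increases at least once in every two steps. So (ii) holds for $\gamma>1$.

**Example B: (ii) does not imply (i), even when $\sum a_n^2/A_n<\infty$.** Let $a_1=1$. Put $a_{n+1}=2^{-m}$ if $b_m\le A_n<2b_m$ for some $m\ge1$, and call these sticks the $m$th burst. Otherwise put $a_{n+1}=1/A_n$.

Then $\sum a_n^2/A_n<\infty$. By (8), any ladder has at most two indices $n_k$ in each burst, and the other $a_{n_k}$ are summable. So (ii) holds.

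Fix $\theta\in\Theta$. If $\theta\ge2^{-m}/m$ at the start of burst $m$, then the sticks between bursts $m-1$ and $m$ contribute at least $c/m$ to (i), since $\sum a_n/A_n\asymp2^m$ over these sticks. Otherwise $\theta_ne^{a_n/\theta_n}\ge2^{-m}e^m/m\ge1/m$ throughout burst $m$, which then contributes at least $c/m$. So (i) fails and $T$ is unbounded.

### First-order asymptotics

**Corollary 12.** *If $(a_n)$ is non-increasing and $\sum a_n/n=\infty$, then in $L^1$*
$$\frac{H_n}{\sum_{i\le n}a_i^2/A_i}\longrightarrow c_*:=\min_{\beta>0}\frac{e^\beta-1}{\beta^2}=1.544\ldots$$

*Proof.* The Cauchy–Schwarz inequality and $\sum_{i\le n}A_i/i^2\le2\sum_{i\le n}a_i/i$ give $\sum_{i\le n}a_i/i\le2\sum_{i\le n}a_i^2/A_i$. So the denominator diverges.

If $\beta_*$ attains $c_*$, the non-increasing sequence $\theta_i=a_i/\beta_*$ minimises each summand of $\Phi_n$. Thus
$$\Phi_n=c_*\sum_{i\le n}a_ir_i\sim c_*\sum_{i\le n}a_i^2/A_i.$$
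Since $\sum_{J_{m-1}}r_i\ge c2^m$, monotonicity gives $\sum_{m\ge1}2^m\sup_{i\in J_m,\,i\le n}a_i\le C\Phi_n$. Hence $M_n=o(\Phi_n)$, and Theorem 3 applies. ∎

Finally, suppose that $(a_n)$ is regularly varying with positive index, and consider its first $n$ terms. Then $a_*\sim a_n$, $\sum r_i\sim\log n$ and $\sum r_ia_i=O(a_n)$. The constant choice $\theta_i=(1+\varepsilon)a_*/\log\log n$ gives
$$\Phi_n\le(1+\varepsilon+o(1))\,a_n\log n/\log\log n.$$
For the converse, take $\delta$ small in terms of $\varepsilon$ and the index. If $\theta_i\ge(1-\varepsilon)a_n/\log\log n$ for all $i\le(1-\delta)n$, these terms contribute at least $(1-\varepsilon-o(1))a_n\log n/\log\log n$. Otherwise the last $\delta n$ terms contribute at least $a_n(\log n)^{1+\varepsilon/2}$ for large $n$. Thus $\Phi_n\sim a_n\log n/\log\log n$, and Theorem 3 gives Haas's asymptotics in $L^1$.
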